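\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HC}[1]{\mathcal{H}^{#1}_{\infty}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Slow escape in every direct tract}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a transcendental entire or meromorphic function with a direct tract $D$. We prove that $D$ contains orbits which tend to infinity arbitrarily slowly. Waterman obtained this under geometric hypotheses on $D$, and Bergweiler and Rempe asked about the general case. We also determine the tracts in which the rate of escape can be prescribed from both sides, and we find the sharp constant. If $\partial D$ meets every large circle, then each possible rate is attained on a set of Hausdorff dimension at least $1$.
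\end{abstract}
\maketitle

\section{Introduction}

Let $f$ be a transcendental entire or meromorphic function in $\C$, with iterates $f^n$, \textit{Fatou set} $F(f)$ and \textit{Julia set} $J(f)$. The \textit{escaping set} $I(f)$ consists of the points $z$ for which $f^n(z)$ is always defined and tends to $\infty$. We refer to the survey of Bergweiler and Rempe \cite{BR} for background.

A \textit{direct tract} of $f$ with \textit{boundary value} $R>0$ is a component $D$ of the set $\{z:R<|f(z)|\le\infty\}$ which contains no pole. Every transcendental entire function has one. We write
\[M_D(r)=\max_{|z|=r,\ z\in D}|f(z)|.\]
Bergweiler, Rippon and Stallard \cite{BRS} showed that every direct tract contains orbits which escape as fast as the iterates of $M_D$.

At the other extreme, Rippon and Stallard \cite[Theorem 1]{RS} proved that $J(f)$ always contains points which escape arbitrarily slowly. Under a hypothesis on the minimum modulus, they also found orbits with $a_n\le|f^n(\zeta)|\le Ca_n$ for a given sequence $(a_n)$ \cite[Theorem 2]{RS}. These results do not say which tracts the orbits visit.

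For entire $f$, Waterman \cite{W} obtained arbitrarily slow escape inside a given tract $D$, provided that $D$ is logarithmic or has `bounded geometry with respect to harmonic measure'. In a logarithmic tract he also obtained $|f^n(\zeta)|/a_n\to1$ whenever $a_n\to\infty$ and $a_{n+1}=O(M_D(a_n))$. Bergweiler and Rempe \cite[Section 5.4]{BR} list slow escape in a general direct tract as an open question. They also raise the two-sided problem for tracts whose boundary contains a curve tending to $\infty$ \cite[Question 5.17]{BR}.

Our first result shows that slow escape needs no hypothesis on the tract.

\begin{theorem}\label{Slow}
Let $D$ be a direct tract of a transcendental meromorphic function $f$, and let $(a_n)$ be a positive sequence tending to $\infty$. Then there is a point $\zeta\in I(f)\cap J(f)$ such that
\[f^n(\zeta)\in D\ \text{ for all } n\ge0,\qquad |f^n(\zeta)|\le a_n\ \text{ for all large } n.\]
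\end{theorem}

Two-sided estimates depend on the thickness of the annuli contained in $D$. With $A(r,r')=\{z:r<|z|<r'\}$, define the \textit{gap ratio} of $D$ by
\[\gamma(D)=\inf\{\lambda>1: A(r,\lambda r)\not\subset D\text{ for all large }r\}\in[1,\infty].\]
We call a positive sequence $(a_n)$ \textit{admissible} if $a_n\to\infty$ and, for every $\lambda>1$,
\[a_{n+1}\le M_D(\lambda a_n)\quad\text{for all large } n.\]
This is weaker than the condition $a_{n+1}=O(M_D(a_n))$; see Lemma~\ref{Growth}.

\begin{theorem}\label{TwoSided}
Let $D$ be a direct tract of a transcendental meromorphic function $f$, and let $\gamma=\gamma(D)$.
\begin{enumerate}
\item[(a)] If $\gamma<\infty$ and $(a_n)$ is admissible, then there is $\zeta\in J(f)$ such that
\[f^n(\zeta)\in D\quad\text{and}\quad a_n\le|f^n(\zeta)|\le(\gamma^2+o(1))\,a_n,\quad\text{for } n\ge0.\]
\item[(b)] There is an admissible sequence $(a_n)$, with $a_{n+1}=O(a_n)$, such that no point $\zeta$ and constant $C<\gamma$ satisfy $a_n\le|f^n(\zeta)|\le Ca_n$ for all large $n$.
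\end{enumerate}
Moreover, for each $\gamma\in(1,\infty)$ there is an entire function with a tract of gap ratio $\gamma$ for which the constant $\gamma^2$ in \textup{(a)} cannot be reduced.
\end{theorem}

Thus the two-sided estimate of Rippon and Stallard holds in $D$ exactly when $\gamma(D)<\infty$, and that of Waterman holds exactly when $\gamma(D)=1$. In the second case we obtain all the rates of escape that occur.

\begin{corollary}\label{Rates}
Suppose that $\gamma(D)=1$ and let $(a_n)$ be a positive sequence tending to $\infty$. Then $D$ contains an orbit with $|f^n(\zeta)|/a_n\to1$ if and only if $(a_n)$ is admissible.
\end{corollary}

We have $\gamma(D)=1$ whenever
\begin{equation}\label{Circles}
\partial D\text{ meets }\{z:|z|=r\}\text{ for all large } r.
\end{equation}
This holds if $D$ is simply connected, if $\partial D$ contains a curve tending to $\infty$, or if $f$ has a second direct tract disjoint from $D$. So it covers logarithmic tracts and all the tracts of \cite[Question 5.17]{BR}. Under this condition each rate is attained on a large set.

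\begin{theorem}\label{Dimension}
Let $D$ be a direct tract of a transcendental meromorphic function $f$, suppose that \eqref{Circles} holds, and let $(a_n)$ be admissible. Then
\[\{\zeta\in J(f): f^n(\zeta)\in D\text{ and }|f^n(\zeta)|\ge a_n\text{ for } n\ge0,\ |f^n(\zeta)|/a_n\to1\}\]
has Hausdorff dimension at least $1$.
\end{theorem}

The closest earlier results are the following. Bergweiler and Peter \cite{BP} proved that the escaping points with $|f^n(\zeta)|\le a_n$ for large $n$ form a set of dimension at least $1$ when $f$ is in the Eremenko--Lyubich class. Sixsmith \cite{S} and Bara\'nski and Karpi\'nska \cite{BK} treated two-sided rates for exponential maps. By \cite[Theorem 1.1]{S}, our bound is attained for $f(z)=e^z$ and $a_n=2^n$. No positive bound is possible in the generality of Theorem~\ref{Slow}, since for Bishop's function \cite{Bi} the escaping points which are not fast escaping form a set of dimension $0$.

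The covering results in \cite{W} come from estimates along a single level curve or boundary arc, and this is why hypotheses on $D$ are needed there. We use compactness instead. We modify $f$ outside $D$ so that it is continuous and bounded there. After division by a large number, the new function is holomorphic except where it is very small, and we show that Montel's theorem remains true for such functions. The devices of offering two possible target annuli and of holding up an orbit are taken from \cite{RS}.

Section~2 contains preliminary results and Section~3 the version of Montel's theorem. We prove Theorem~\ref{Slow} in Section~4, parts (a) and (b) of Theorem~\ref{TwoSided} in Section~5, and Theorem~\ref{Dimension} in Section~6. Section~7 gives two examples, the first of which shows that $\gamma^2$ is sharp.

\section{Direct tracts and building orbits}

We write $B(z,r)$ for the open disc with center $z$ and radius $r$, $\D$ for $B(0,1)$, and $\bar A(r,r')$ for the closed annulus. Let $D$ be a direct tract of $f$ with boundary value $R$. Then $D$ is unbounded by the maximum principle, and $\C\setminus D$ is unbounded because $f$ is transcendental. Hence $\partial D$ is unbounded. Put
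\[f_D(z)=\begin{cases}f(z)&\text{if } z\in D\text{ or }|f(z)|\le R,\\ R^2/\overline{f(z)}&\text{otherwise.}\end{cases}\]
The two formulas agree where $|f|=R$, so $f_D:\C\to\C$ is continuous. Also $D=\{z:|f_D(z)|>R\}$. In particular, a value $w$ with $|w|>R$ lies in $f_D(X)$ if and only if it lies in $f(X\cap D)$.

\begin{definition}
Let $\eps>0$. A continuous complex-valued function $g$ on an open set is \textit{$\eps$-holomorphic} if it is holomorphic in $\{z:|g(z)|>\eps\}$.
\end{definition}

For example, $f_D(rz)/\rho$ is $(R/\rho)$-holomorphic in $\C$. If $g$ is $\eps$-holomorphic, then $\log\max\{|g|,\eps\}$ is subharmonic, so $\max\{|g|,\eps\}$ obeys the maximum principle.

\begin{lemma}\label{Growth}
The function $M_D(r)$ is continuous and strictly increasing for large $r$. For each $\lambda>1$ we have
\[\frac{\log M_D(r)}{\log r}\to\infty\quad\text{and}\quad\frac{M_D(\lambda r)}{M_D(r)}\to\infty\quad\text{as } r\to\infty.\]
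\end{lemma}

The first limit is \cite[Theorem 2.1]{BRS}. The other assertions follow from it, since $\log M_D(r)$ is a convex function of $\log r$.

The next lemma is a form of \cite[Lemma 1]{RS}, combined with the argument used in that paper to place the point in $J(f)$.

\begin{lemma}\label{Orbit}
For $n\ge0$, let $D_n$ be direct tracts of $f$ and let $E_n$ be nonempty compact sets with $E_{n+1}\subset f(E_n\cap D_n)$. Then there is $\zeta$ with $f^n(\zeta)\in E_n\cap D_n$ for all $n$. We can take $\zeta\in J(f)$ if, in addition, $\dist(0,E_n)\to\infty$ and each $E_n$ is connected and contains a point with bounded orbit.
\end{lemma}

\begin{proof}
The set $K_n=\{z\in E_n\cap\overline{D_n}:f(z)\in E_{n+1}\}$ is compact. It lies in $D_n$, since $f(\partial D_n)$ and $f(D_n)$ are disjoint, and $f(K_n)=E_{n+1}\supset K_{n+1}$. So the compact sets $\{z:f^j(z)\in K_j\text{ for }0\le j\le n\}$ are nonempty and nested, and we take $\zeta$ in their intersection.

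Under the additional hypotheses, this argument applied to $E_n,E_{n+1},\dots$ gives an escaping point in $E_n$. So $E_n$ does not lie in a single Fatou component, and hence it meets $J(f)$. By complete invariance, we may apply the first part to the sets $E_n\cap J(f)$.
\end{proof}

\section{Montel's theorem in a tract}

Throughout this section, $\eps_k\to0$. We begin with bounded sequences. The following lemma is an asymptotic form of Rad\'o's theorem that a continuous function which is holomorphic off its zero set is holomorphic. The use of $\log|g_k|$ as a barrier comes from the classical proofs of that theorem; see, for example, \cite{K}.

\begin{lemma}\label{Rado}
Let $g_k$ be $\eps_k$-holomorphic in an open set $\Omega$, and suppose that $(g_k)$ is locally uniformly bounded. Then a subsequence converges locally uniformly in $\Omega$ to a holomorphic function.
\end{lemma}

\begin{proof}
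By a diagonal argument, it is enough to work in a disc $B$ with $\overline B\subset\Omega$. We may assume that $|g_k|\le1$ on $\overline B$ and $\eps_k<1$. If a subsequence tends to $0$ uniformly on some disc in $B$, then it tends to $0$ locally uniformly in $B$, by the two-constants theorem applied to $\log\max\{|g_k|,\eps_k\}$. So assume that there is no such subsequence.

Let $h_k$ be the Poisson integral of $g_k|_{\partial B}$, so that $|h_k|\le1$. In the open set $V_k=\{z\in B:|g_k(z)|>\eps_k\}$ the function
\[|g_k-h_k|-2\,\frac{\log|g_k|}{\log\eps_k}\]
is subharmonic. It is at most $0$ on $\partial V_k$, where either $g_k=h_k$ or $|g_k|=\eps_k$, and hence it is at most $0$ in $V_k$. Since $2t\log(1/t)\le1$ for $0<t\le1$, we obtain
\[|g_k|\,|g_k-h_k|\le\max\Bigl\{2\eps_k,\frac1{\log(1/\eps_k)}\Bigr\}\quad\text{in } B.\]
Pass to a subsequence for which $h_k$ converges locally uniformly to a complex-valued harmonic function $h$. Then
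\begin{equation}\label{Either}
\min\{|g_k|,|g_k-h|\}\to0\quad\text{locally uniformly in } B.
\end{equation}

We claim that $g_k\to h$ locally uniformly. If not, then along a subsequence there are points $z_k\to z_0\in B$ with $|g_k(z_k)-h(z_k)|\ge c>0$. By \eqref{Either}, $g_k(z_k)\to0$, and so $|h(z_0)|\ge c$. Choose a disc $B'$ about $z_0$, compactly contained in $B$, on which $|h|\ge c/2$. For large $k$, the open sets $\{|g_k|<c/4\}$ and $\{|g_k-h|<c/4\}$ cover $B'$ and are disjoint there. The first contains $z_k$, so it contains $B'$. Now \eqref{Either} shows that $g_k\to0$ uniformly on $B'$, contrary to our assumption. This proves the claim.

The same assumption gives $h\not\equiv0$. Near a point where $h\ne0$, the $g_k$ are holomorphic for large $k$, and hence so is $h$. Since $\partial h/\partial\bar z$ is real-analytic, it vanishes throughout $B$.
\end{proof}

We pass from bounded sequences to omitted values by the rescaling method of Zalcman \cite{Z}, using oscillation in place of the spherical derivative.

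\begin{theorem}\label{Montel}
Let $g_k$ be $\eps_k$-holomorphic in a domain $\Omega$. Suppose that $g_k$ omits values $\alpha_k$ and $\beta_k$ which converge to distinct points $\alpha,\beta\in\C$. Then a subsequence of $(g_k)$ converges locally uniformly in $\Omega$, either to a holomorphic function or to $\infty$.
\end{theorem}

\begin{proof}
Consider the following property.
\begin{itemize}
\item[$(*)$] Each point lies in a disc on which, for each large $k$, either $|g_k|<2$ throughout or $|g_k|>1$ throughout.
\end{itemize}
Property $(*)$ implies the conclusion: on each such disc we apply Lemma~\ref{Rado} to $g_k$ or the classical theorem of Montel to $1/g_k$, and then we take a diagonal subsequence.

Suppose that $(*)$ fails at $z_0$, and choose $t>0$ with $\overline{B(z_0,t)}\subset\Omega$. Among the pairs $x,y$ in this closed disc with $|g_k(x)|\le1$ and $|g_k(y)|\ge2$, let $x_k,y_k$ maximize
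\[\frac{t-|x-z_0|}{|x-y|}.\]
Along a subsequence, such pairs exist and the maximum $Q_k$ tends to $\infty$. Put
\[G_k(z)=g_k(x_k+(y_k-x_k)z),\quad\text{for }|z|<Q_k/2.\]
The points $x=x_k+(y_k-x_k)z$ satisfy $t-|x-z_0|\ge\frac12(t-|x_k-z_0|)$. So, by maximality, if $|G_k(z)|\le1$ and $|G_k(z')|\ge2$, then $|z-z'|\ge\frac12$. Thus $(G_k)$ has property $(*)$ in $\C$. Since $|G_k(0)|\le1$ and $|G_k(1)|\ge2$, a subsequence converges locally uniformly to a nonconstant entire function $G$.

By Picard's theorem, $G$ takes one of the two limit values, say $\alpha$. So $G-\alpha$ has nonzero winding number about $0$ on some small circle. The same is true of the continuous function $G_k-\alpha_k$ for large $k$, which therefore has a zero. This is a contradiction.
\end{proof}

We deduce an annulus covering result which holds in every direct tract.

\begin{corollary}\label{Cover}
Given $\lambda>1$ and $\delta>0$, there is $C=C(\lambda,\delta)>1$ with the following property. Let $D$ be a direct tract of $f$ with boundary value $R$, and suppose that $\{z:|z|=r\}$ meets both $D$ and its complement. If $CR\le\rho\le M_D(r)/C$, then
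\[\{w:R<|w|\le\rho\}\setminus f(A(r/\lambda,\lambda r)\cap D)\]
has diameter at most $\delta\rho$.
\end{corollary}

\begin{proof}
A counterexample with $C=k$ gives a $(1/k)$-holomorphic function $g_k(z)=f_D(rz)/\rho$ in $A(1/\lambda,\lambda)$ which omits two points of $\overline\D$ at distance greater than $\delta$. On the unit circle, $\min|g_k|\le1/k$ and $\max|g_k|\ge k$. By Theorem~\ref{Montel}, this cannot happen for every $k$.
\end{proof}

\section{Slow escape in an arbitrary tract}

Corollary~\ref{Cover} is not enough for Theorem~\ref{Slow}. The complement of $D$ may consist of tiny, widely separated holes, and the omitted set may hide the hole that we need next. We show that when this happens, nothing is omitted at the following step.

A \textit{cell} of radius $r$ is a set of the form
\[\bar A(r/2,2r)\setminus B(b,r/10),\quad\text{where }|b|\le3r.\]
Cells are compact and connected. The choice $b=0$ gives the \textit{full cell} $\bar A(r/2,2r)$. We write $X\to Y$ if $Y\subset f(X\cap D)$.

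\begin{lemma}\label{Cells}
There is $r_0>0$ such that every cell $X$ of radius $r\ge r_0$ has at least one of the following properties:
\begin{enumerate}
\item[(i)] $X\to Y$, where $Y$ is the full cell of radius $M_D(r)$;
\item[(ii)] for every $\rho\in[r_0,M_D(r)]$ there is a cell $Y$ of radius $\rho$ with $X\to Y$.
\end{enumerate}
If $X$ is full and $\{z:|z|=r\}$ meets $\partial D$, then \textup{(ii)} holds.
\end{lemma}

\begin{proof}
Suppose not. Then there are cells $X_k=\bar A(r_k/2,2r_k)\setminus B(b_k,r_k/10)$ and numbers $\rho_k\le M_D(r_k)$, with $r_k,\rho_k\to\infty$, such that $f(X_k\cap D)$ contains no cell of radius $\rho_k$. Passing to a subsequence, we may assume that $b_k/r_k\to b$ and that one of the following holds for all $k$:
\begin{enumerate}
\item[(A)] $b_k=0$ and $\{z:|z|=r_k\}$ meets $\partial D$;
\item[(B)] $X_k$ does not have property (i).
\end{enumerate}
The domain $\Omega=A(1/2,2)\setminus\overline{B(b,1/8)}$ satisfies $r_k\Omega\subset X_k$ for large $k$. It contains a point $z_0$ with $|z_0|<1$ and a circle $\Gamma=\{z:|z|=t\}$ with $t>1$.

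The function $g_k(z)=f_D(r_kz)/\rho_k$ omits in $\Omega$ two values in $\bar A(1/2,2)$ at distance at least $1/10$, since otherwise $f(X_k\cap D)$ would contain a cell of radius $\rho_k$. Also, by Lemma~\ref{Growth},
\[\max_\Gamma|g_k|\ge\frac{M_D(tr_k)}{M_D(r_k)}\to\infty.\]
By Theorem~\ref{Montel}, we may therefore assume that $g_k\to\infty$ locally uniformly in $\Omega$. In case (A) this is impossible, since the unit circle lies in $\Omega$ and contains a point where $|g_k|=R/\rho_k$.

In case (B), take a domain $\Omega'$ which is compactly contained in $\Omega$ and contains $z_0$ and $\Gamma$. Since $g_k\to\infty$, we have $r_k\Omega'\subset D$ for large $k$. So $f(r_kz)/M_D(r_k)$ is holomorphic in $\Omega'$ and omits $0$. By (B), it also omits a value in $\bar A(1/2,2)$. These functions are bounded by $1$ at $z_0$, while their maximum moduli on $\Gamma$ tend to $\infty$. This contradicts Theorem~\ref{Montel}.
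\end{proof}

\begin{proof}[Proof of Theorem~\ref{Slow}]
Write $M=M_D$. Choose $r_1\ge r_0$ so that $M$ is continuous and strictly increasing on $[r_1,\infty)$, with $M(r)\ge2r$ there. Since $\partial D$ is unbounded, there are $r_1\le s_0<s_1<\cdots$, tending to $\infty$, such that each circle $\{z:|z|=M(s_j)\}$ meets $\partial D$.

Let $X$ be any cell of radius $s_j$, and let $\rho\in[s_j,M(s_j)]$. By Lemma~\ref{Cells}, there is a cell $Y$ of radius $\rho$ such that
\begin{equation}\label{Move}
X\to Y\quad\text{or}\quad X\to X'\to Y,
\end{equation}
where $X'$ is the full cell of radius $M(s_j)$. Indeed, if $X$ does not have property (ii), then $X\to X'$, and $X'$ does have property (ii).

This gives two ways to continue from $X$. We can \textit{wait}, by taking $\rho=s_j$ in \eqref{Move}. We can also \textit{advance} to a cell of radius $s_{j+1}$. To do so, choose $m\ge0$ and $\rho\in[s_j,M(s_j)]$ with $M^m(\rho)=s_{j+1}$ and apply \eqref{Move}. Then use $m$ times the fact that, in either case of Lemma~\ref{Cells}, a cell of radius $r$ covers a cell of radius $M(r)$.

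Choose $N_j$ so that $a_n\ge2M(s_{j+1})$ for $n\ge N_j$. We build a chain of cells $E_0\to E_1\to\cdots$, starting with the full cell of radius $s_0$. On arriving at radius $s_j$, we wait repeatedly until we are at a cell $E_{n_j}$ of radius $s_j$ with $n_j\ge N_j$, and then we advance. For $n_j\le n\le n_{j+1}$, the radius of $E_n$ lies in $[s_j,M(s_{j+1})]$, so
\[s_j/2\le|z|\le2M(s_{j+1})\le a_n\quad\text{for } z\in E_n.\]
Each $E_n$ contains a point with bounded orbit, because we may follow the chain from $E_n$ to some $E_{n_j}$, wait for ever, and apply the first part of Lemma~\ref{Orbit}. The second part of that lemma now gives the required point $\zeta$.
\end{proof}

\section{Two-sided estimates}

It costs nothing to prescribe an itinerary as well. In this section and the next, $(D_n)$ is a sequence taken from a finite set of direct tracts of $f$, and admissibility is understood with $M_{D_n}(\lambda a_n)$ in place of $M_D(\lambda a_n)$. We prove Theorem~\ref{TwoSided}(a) and Theorem~\ref{Dimension} with $f^n(\zeta)\in D_n$ and $\gamma=\max_n\gamma(D_n)<\infty$.

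For $a>0$ and $\lambda>1$, consider the disjoint annuli
\[S_1(a,\lambda)=\bar A(a,\gamma\lambda^3a),\qquad S_2(a,\lambda)=\bar A(\gamma\lambda^4a,\gamma^2\lambda^7a).\]
Each has the form $\bar A(t,\gamma\lambda^3t)$ with $t\ge a$.

\begin{lemma}\label{TwoAnnuli}
Let $\gamma(D)\le\gamma$ and $\lambda,\mu>1$. There is $T=T(\lambda,\mu)$ such that, if
\begin{equation}\label{Step}
a,a'\ge T\quad\text{and}\quad a'\le M_D(\sqrt\lambda\,a),
\end{equation}
then for $i=1,2$ the set $f(S_i(a,\lambda)\cap D)$ contains $S_1(a',\mu)$ or $S_2(a',\mu)$.
\end{lemma}

\begin{proof}
Write $S_i(a,\lambda)=\bar A(t,\gamma\lambda^3t)$. If $T$ is large, then $A(\lambda t,\gamma\lambda^2t)$ contains a point outside $D$, of modulus $r$ say. We have $r>\lambda a$ and $A(r/\lambda,\lambda r)\subset S_i(a,\lambda)$.

Put $\rho=\gamma^2\mu^7a'$ and $\delta=(\mu-1)/(2\gamma\mu^4)$. For large $T$, the two target annuli lie in $\{w:R<|w|\le\rho\}$, at distance $2\delta\rho$ from each other. Both $\rho/R$ and
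\[\frac{M_D(r)}{\rho}\ge\frac{M_D(\lambda a)}{\gamma^2\mu^7M_D(\sqrt\lambda\,a)}\]
exceed $C(\lambda,\delta)$ if $T$ is large, by Lemma~\ref{Growth}. By Corollary~\ref{Cover}, the omitted set cannot meet both targets.
\end{proof}

The next lemma allows $\lambda$ to tend to $1$ along the orbit.

\begin{lemma}\label{Parameters}
Let $(a_n)$ be admissible and let $T:(1,\infty)^2\to(0,\infty)$ be any function. There are numbers $b_n\ge a_n$, with $b_n=a_n$ for large $n$, and $\lambda_n>1$, with $\lambda_n\to1$, such that for all $n\ge0$,
\begin{align*}
\min\{b_n,b_{n+1}\}&\ge\max\{T(\lambda_n,\lambda_n),T(\lambda_n,\lambda_{n+1})\},\\
\max\{b_n,b_{n+1}\}&\le M_{D_n}(\sqrt{\lambda_n}\,b_n).
\end{align*}
\end{lemma}

\begin{proof}
Let $\mu_j=1+1/j$, and take $r_*$ with $M_{D_m}(r)\ge r$ for all $m$ and all $r\ge r_*$. Choose $N_1<N_2<\cdots$ so that $a_{N_1}\ge a_n$ for $n\le N_1$ and, for $n\ge N_j$,
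\[a_n\ge\max\{r_*,T(\mu_j,\mu_j),T(\mu_j,\mu_{j+1})\},\qquad a_{n+1}\le M_{D_n}(\sqrt{\mu_j}\,a_n).\]
Put $(b_n,\lambda_n)=(a_n,\mu_j)$ for $N_j\le n<N_{j+1}$, and $(b_n,\lambda_n)=(a_{N_1},\mu_1)$ for $n<N_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwoSided}\textup{(a)}]
Take $T$ as in Lemma~\ref{TwoAnnuli}, valid for all the tracts $D_n$, and apply Lemma~\ref{Parameters}. We can then choose inductively $E_n\in\{S_1(b_n,\lambda_n),S_2(b_n,\lambda_n)\}$ with $E_{n+1}\subset f(E_n\cap D_n)$. Each $E_n$ contains a point with bounded orbit, by Lemma~\ref{Orbit} and repeated use of Lemma~\ref{TwoAnnuli} with $a=a'=b_n$ and $\lambda=\mu=\lambda_n$. So Lemma~\ref{Orbit} gives $\zeta\in J(f)$ with $f^n(\zeta)\in D_n$ and $b_n\le|f^n(\zeta)|\le\gamma^2\lambda_n^7b_n$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TwoSided}\textup{(b)}]
We may assume that $1<\gamma(D)\le\infty$. Take $C_k\in(1,\gamma(D))$ with $C_k\to\gamma(D)$. Fix $k$ and choose $\lambda>1$ with $\lambda^2C_k<\gamma(D)$. There are arbitrarily large $t$ with $A(t/\lambda,\lambda C_kt)\subset D$. For these $t$, Harnack's inequality gives
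\[\log\frac{|f(z)|}R\ge c\log\frac{M_D(t)}R\quad\text{for } z\in\bar A(t,C_kt),\]
where $c>0$ is independent of $t$. By Lemma~\ref{Growth}, we can thus find an increasing sequence $t_k\to\infty$ with $|f|>C_kt_k$ on $\bar A(t_k,C_kt_k)$. No orbit visits this annulus twice in succession. So it suffices to take a nondecreasing sequence with $a_{n+1}\le a_n+1$ in which each $t_k$ occurs twice in succession.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Rates}]
Admissibility is sufficient by Theorem~\ref{TwoSided}(a). Conversely, suppose that such an orbit exists and let $\lambda>1$. For large $n$, Lemma~\ref{Growth} gives
\[a_{n+1}\le2|f^{n+1}(\zeta)|\le2M_D(\sqrt\lambda\,a_n)\le M_D(\lambda a_n).\qedhere\]
\end{proof}

\section{The dimension of the set with a given rate}

To prove Theorem~\ref{Dimension}, we show that the covering in Lemma~\ref{TwoAnnuli} almost survives the removal of a small set from the source annulus. Size is measured by the Hausdorff content $\HC{s}(X)$, which is the infimum of $\sum r_j^s$ over all countable covers of $X$ by discs $B(c_j,r_j)$. If $0<s<1$ and $\{|z|:z\in X\}$ has linear measure $\ell$, then
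\begin{equation}\label{Projection}
\HC{s}(X)\ge(\ell/2)^s.
\end{equation}
We need three lemmas, in each of which $0<\sigma<1$. The first is a version of the weak type estimate for the maximal function.

\begin{lemma}\label{Weak}
Let the discs $B_j=B(c_j,r_j)$ have weights $w_j\ge0$ with finite sum. Let $m(X)$ denote the total weight of the discs that meet $X$. Then, for $L>0$,
\[\HC{\sigma}\bigl(\{z:m(B(z,\rho))>L\rho^\sigma\text{ for some }\rho>0\}\bigr)\le2\sum r_j^\sigma+\frac{10}L\sum w_j.\]
\end{lemma}

\begin{proof}
The first term accounts for the discs $B(c_j,2r_j)$. If $z$ lies in none of these, then every $B_j$ that meets $B(z,\rho)$ has its center in $B(z,2\rho)$. So the rest of the set is covered by discs $B(z,2\rho)$, of bounded radii, each containing centers of total weight greater than $L\rho^\sigma$. Vitali's $5r$-covering lemma gives the second term.
\end{proof}

The second lemma uses the argument of Painlev\'e's theorem on removable sets.

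\begin{lemma}\label{Painleve}
Let $h_l$ be $1$-holomorphic in $\C$. Suppose that $\max_{|z|=r}|h_l(z)|\to\infty$ for each $r\in(0,1)$ and that $\HC{\sigma}(\{z\in\overline\D:|h_l(z)|\le1\})\to0$. Then the sequence $\min_{|z|=r}|h_l(z)|$ is unbounded for almost every $r\in(0,1)$.
\end{lemma}

\begin{proof}
Passing to a subsequence, we cover $\{z\in\overline\D:|h_l(z)|\le1\}$ by finitely many discs $B(c_j,r_j)$ with $\sum r_j^\sigma\le2^{-l}$. Put
\[q_l(r)=\sum_j\Bigl(\frac{r_j}{\bigl|r-|c_j|\bigr|}\Bigr)^\sigma.\]
Then $\int_0^1q_l\,dr=O(2^{-l})$, so $q_l(r)\to0$ for almost every $r$. For such $r$ and large $l$, we have $|z-c_j|\ge2r_j$ for all $j$ when $|z|=r$.

Apply Cauchy's formula to $1/h_l$ in the part of $\D$ outside the discs, where $|1/h_l|\le1$. This gives $1/h_l=v_l+e_l$. The term $v_l$ comes from the arcs of $\partial\D$; it is holomorphic in $\D$ and $|v_l(z)|\le1/(1-|z|)$. The other term satisfies
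\[|e_l(z)|\le\sum_j\frac{2r_j}{|z-c_j|}\le2q_l(r)\quad\text{for }|z|=r.\]
Along a further subsequence, $v_l$ converges to a holomorphic function $v$, and $1/h_l\to v$ uniformly on almost every circle $|z|=r$. Each of these circles contains a zero of $v$, by the first hypothesis. Hence $v\equiv0$, and the result follows.
\end{proof}

The third lemma rests on theorems of Plessner and Makarov \cite{M}; see \cite[Chapters 6, 8 and 10]{P}. Let $H$ be holomorphic in $\D$, let $\phi:\D\to\C$ be univalent, and let $\HC{\sigma}(N)=0$. These theorems state that the following hold for almost every $\xi\in\partial\D$.
\begin{enumerate}
\item[(P)] Either $H$ has a finite nontangential limit at $\xi$, or every complex number is the limit of $H$ along some sequence tending nontangentially to $\xi$.
\item[(M1)] The nontangential limit $\phi(\xi)$ exists, is finite, and does not lie in $N$.
\item[(M2)] $|\phi'(u)|=(1-|u|)^{o(1)}$ as $u\to\xi$ nontangentially.
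\end{enumerate}

\begin{lemma}\label{Boundary}
Let $G$ be holomorphic and omit two finite values in a simply connected domain $V\ne\C$, and let $\HC{\sigma}(N)=0$. Then there is $p\in\partial V\setminus N$ for which one of the following holds:
\begin{enumerate}
\item[(i)] $G$ is bounded on a curve in $V$ ending at $p$;
\item[(ii)] there are $\beta\in(0,1)$ and points $z_n\to p$ in $V$ such that, with $\delta_n=\dist(z_n,\partial V)$,
\[|G(z_n)|<1,\qquad|G|<\tfrac32\text{ on }B(z_n,\beta\delta_n),\qquad|z_n-p|=\delta_n^{1+o(1)}.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi:\D\to V$ be a Riemann map and $H=G\circ\phi$. Choose $\xi$ satisfying (P), (M1) and (M2), and put $p=\phi(\xi)$. The first alternative in (P) gives (i). Otherwise, take $u_n\to\xi$ nontangentially with $|H(u_n)|<1$, and put $z_n=\phi(u_n)$. By Montel's theorem, $|H|<\frac32$ on hyperbolic discs of a fixed radius about the $u_n$, and Koebe's theorem then provides $\beta$. Koebe's theorem and (M2) give $\delta_n=(1-|u_n|)^{1+o(1)}$. Integrating (M2) along the segment from $u_n$ to $\xi$, we obtain $\delta_n\le|z_n-p|\le(1-|u_n|)^{1+o(1)}$.
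\end{proof}

We can now prove the covering result. As in Theorem~\ref{Montel}, we rescale at an extremal point, but this time we also keep away from the removed set.

\begin{theorem}\label{Content}
Let $0<s<1$, $\lambda>1$ and $A=A(1,\lambda^3)$. There is $c=c(s,\lambda)>0$ with the following property. Let $g_k$ be $\eps_k$-holomorphic in $\C$, where $\eps_k\to0$, and suppose that
\[\min_{|z|=r}|g_k(z)|\to0\quad\text{and}\quad\max_{|z|=r}|g_k(z)|\to\infty,\quad\text{for each } r\in[\lambda,\lambda^2].\]
Let $X_k\subset A$ satisfy $\HC{s}(X_k)<c$, and let $K_1,K_2$ be disjoint closed annuli centered at $0$. Then, for $i=1$ or $i=2$,
\[\liminf_{k\to\infty}\HC{s}\bigl(K_i\setminus g_k(A\setminus X_k)\bigr)=0.\]
\end{theorem}

\begin{proof}
Fix $\sigma\in(s,1)$ and put $\tau=\sigma-s$. Choose $c\in(0,1)$ with $12c<((\lambda^2-\lambda)/4)^\sigma$. We pass to subsequences freely.

We may assume that $\sup_B|g_k|$ has a limit in $[0,\infty]$ for each disc $B$ with rational center and radius. Let $U$ be the union of the discs for which this limit is finite. By Lemma~\ref{Rado}, we may assume that $g_k$ converges locally uniformly in $U$ to a holomorphic function $g$. We then say that $(g_k)$ \textit{settles} to $(U,g)$. The components of $U$ are simply connected, by the maximum principle. For each $p\notin U$ there are points $p_k\to p$ with $g_k(p_k)\to\infty$.

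Cover $X_k$ by discs $B(c_j,r_j)$, depending on $k$, with $\sum r_j^s<c$. Give them the weights $r_j^s$ and define $m_k$ as in Lemma~\ref{Weak}. For $x\in A$ with $|g_k(x)|\le1$, put
\begin{gather*}
d_k(x)=\dist(x,\{z:|g_k(z)|\ge2\}),\qquad P_k(x)=\sup_{\rho\ge d_k(x)}\frac{m_k(B(x,\rho))}{\rho^\sigma},\\
\Phi_k(x)=d_k(x)^\tau\max\{P_k(x),\dist(x,\partial A)^{-\tau}\}.
\end{gather*}
For each large $k$ we have $\inf\Phi_k>0$, by the continuity of $g_k$.

\smallskip
\textit{Step 1: we may assume that $\inf\Phi_k\to0$.}
Let $I_k$ be the set of $r\in[\lambda,\lambda^2]$ such that $m_k(B(x,\rho))\le\rho^\sigma$ whenever $|x|=r$ and $\rho>0$. This set is closed. By Lemma~\ref{Weak} and \eqref{Projection}, it has measure at least $(\lambda^2-\lambda)/2$. So the set of $r$ lying in infinitely many $I_k$ has positive measure. Choose such an $r$ for which the circle $\Gamma=\{z:|z|=r\}$ contains no isolated zero of $g$, and assume that $r\in I_k$ for all $k$. On $\Gamma$, the function $\Phi_k$ is then at most a constant multiple of $d_k^\tau$.

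Take $y_k\in\Gamma$ with $g_k(y_k)\to0$ and $y_k\to y$. If $y\notin U$, then $d_k(y_k)\to0$. If $y\in U$, then $g(y)=0$, so $g$ vanishes on the component $U_0$ of $U$ containing $y$. Since $\max_\Gamma|g_k|\to\infty$, we have $\Gamma\not\subset U$. So there are points $x\in\Gamma\cap U_0$ arbitrarily close to $\C\setminus U$. Each of them satisfies $g_k(x)\to0$ and $\limsup d_k(x)\le\dist(x,\C\setminus U)$. In both cases, $\inf\Phi_k\to0$.

\smallskip
\textit{Step 2: rescaling.}
Choose $x_k$ with $\theta_k:=\Phi_k(x_k)\le2\inf\Phi_k$, and put
\[t_k=d_k(x_k),\qquad G_k(z)=g_k(x_k+t_kz).\]
Then $\theta_k\to0$ and $t_k/\dist(x_k,\partial A)\to0$. Also $|G_k(0)|\le1$ and $\max_{\overline\D}|G_k|=2$.

Transfer the covering discs to the variable $z$, give them the weights $(r_j/t_k)^s/\theta_k$, and let $m_k^*$ be the resulting set function. Define $d_k^*$ and $P_k^*$ from $G_k$ and $m_k^*$ as before. For $x=x_k+t_kz$ we have
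\[d_k^*(z)=d_k(x)/t_k\quad\text{and}\quad P_k^*(z)=t_k^\tau P_k(x)/\theta_k.\]
In particular, $P_k^*(0)\le1$; that is,
\begin{equation}\label{Global}
m_k^*(B(0,\rho))\le\rho^\sigma\quad\text{for }\rho\ge1.
\end{equation}
So, for each bounded set $Q$, the transferred discs which meet $Q$ satisfy
\begin{equation}\label{Small}
\sum(r_j/t_k)^s=\theta_k\,m_k^*(Q)\to0.
\end{equation}

If $z\in Q$ and $k$ is large, then $x\in A$ and $\dist(x,\partial A)\ge\frac12\dist(x_k,\partial A)$, so $t_k^\tau\dist(x,\partial A)^{-\tau}\le2\theta_k$. The inequality $\Phi_k(x)\ge\theta_k/2$ therefore gives, for large $k$,
\begin{equation}\label{Minimal}
P_k^*(z)+2\ge\tfrac12\,d_k^*(z)^{-\tau}\quad\text{whenever } z\in Q\text{ and }|G_k(z)|\le1.
\end{equation}

Assume that $(G_k)$ settles to $(U^*,G)$, and let $V$ be the component of $U^*$ that contains $\D$.

\smallskip
\textit{Step 3: $G(V)$ contains $K_1$ or $K_2$.}
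Suppose not, so that $G$ omits two values in $V$. If $V=\C$, then $G$ is constant, which is impossible since $|G(0)|\le1$ and $\max_{\overline\D}|G|=2$. So $V\ne\C$.

Let $\nu_k$ be the measure which places the weight of each transferred disc at its center. By \eqref{Global}, we may assume that $\nu_k$ converges vaguely to a locally finite measure $\nu$. By Vitali's covering lemma, the set
\[N=\{p:\limsup_{\rho\to0}\rho^{-\sigma}\nu(B(p,\rho))=\infty\}\]
satisfies $\HC{\sigma}(N)=0$. Let $p\in\partial V\setminus N$ be given by Lemma~\ref{Boundary}, and note that $p\notin U^*$.

By \eqref{Small}, we have $\limsup_k m_k^*(B(p,\rho))\le\nu(B(p,2\rho))$ for each $\rho>0$. We use this for finitely many dyadic values of $\rho\le1$, and we use \eqref{Global} for $\rho\ge1$. It follows that there is a constant $\Lambda$ such that, for every $\eta>0$ and all $k\ge k(\eta)$,
\begin{equation}\label{Good}
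m_k^*(B(p,\rho))\le\Lambda\rho^\sigma\quad\text{for }\rho\ge\eta.
\end{equation}

Suppose first that case (ii) of Lemma~\ref{Boundary} holds. For fixed $n$ and large $k$, we have $|G_k(z_n)|\le1$ and $\beta\delta_n/2\le d_k^*(z_n)\le2\delta_n$. Since $B(z_n,\rho)\subset B(p,\rho+|z_n-p|)$, it follows from \eqref{Minimal} and \eqref{Good} that
\[\tfrac12(2\delta_n)^{-\tau}-2\le\Lambda\Bigl(1+\frac{2|z_n-p|}{\beta\delta_n}\Bigr)^\sigma=\delta_n^{o(1)}.\]
This is false for large $n$.

Suppose next that case (i) holds, with $|G|\le L$ on the curve. Fix a small $\eta>0$, let $k$ be large, and put
\[Z_k=\{z:|z-p|\le\eta,\ |G_k(z)|\le1\}.\]
Since $p\notin U^*$, we have $d_k^*\le2\eta$ on $Z_k$. By \eqref{Minimal}, for each $z\in Z_k$ there is $\rho>0$ with
\[m_k^*(B(z,\rho))>\tfrac15\eta^{-\tau}\rho^\sigma.\]
If $\rho\ge\eta$, then $B(z,\rho)\subset B(p,2\rho)$, which contradicts \eqref{Good} once $\eta^{-\tau}>10\Lambda$. So $\rho<\eta$, and we may apply Lemma~\ref{Weak} to just those discs which meet $B(p,2\eta)$. By \eqref{Small} and \eqref{Good},
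\[\HC{\sigma}(Z_k)\le o(1)+100\Lambda\eta^{\sigma+\tau}\quad\text{as } k\to\infty.\]
Now take $\eta=1/l$ and put $h_l(z)=G_{k_l}(p+z/l)$. For large $l$, we can choose $k_l$ so large that
\begin{gather*}
\HC{\sigma}(\{z\in\overline\D:|h_l(z)|\le1\})\le101\Lambda l^{-\tau},\qquad\max_{|z|\le1/l}|h_l(z)|\ge l,\\
\min_{|z|=r}|h_l(z)|\le L+1\quad\text{for }1/l\le r\le1.
\end{gather*}
The last estimate holds because $G_k\to G$ uniformly on compact parts of the curve. By the maximum principle, the functions $h_l$ contradict Lemma~\ref{Painleve}.

\smallskip
\textit{Step 4: conclusion.}
Let $K_i\subset G(V)$. Choose finitely many discs, with closures in $V\setminus G^{-1}(0)$, whose union $Q$ satisfies $K_i\subset G(Q)$. For large $k$, the functions $G_k$ are holomorphic in $Q$ with uniformly bounded derivatives, and $K_i\subset G_k(Q)$ by Hurwitz's theorem. Moreover, $x_k+t_kQ\subset A$. Hence
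\[K_i\setminus g_k(A\setminus X_k)\subset G_k(\{z\in Q:x_k+t_kz\in X_k\}).\]
By \eqref{Small}, the $s$-dimensional content of the set on the right tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Dimension}]
Here all the tracts satisfy \eqref{Circles}, and $\gamma=1$. Let $D$ be one of them.

We first check that $J(f)$ meets every large circle about $0$. By \cite[Theorem 5.2(a)]{BRS}, if $f$ has a direct tract, then a Fatou component which contains a sufficiently large circle about $0$ is a Baker wandering domain. This means that its iterates eventually lie in bounded Fatou components which surround $0$ and tend to $\infty$. So if $F(f)$ contains arbitrarily large circles, then some bounded Fatou component $W$ surrounds $\{w:|w|=R\}$. By \eqref{Circles}, the image of such a circle of radius $r$ is a connected subset of $F(f)$ containing points of modulus $R$ and $M_D(r)$. For large $r$ it meets $W$ without lying in $W$, which is impossible.

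Fix $s\in(0,1)$ and put $\kappa(\lambda)=\min\{c(s,\lambda),((\lambda^3-1)/2)^s\}$. Call a set $Y$ \textit{$(a,\lambda)$-large} if
\[\HC{s}(Y\cap S_i(a,\lambda))\ge\kappa(\lambda)a^s\quad\text{for } i=1,2.\]
We claim that for $\lambda,\mu>1$ there is $T=T(\lambda,\mu)$ such that, if \eqref{Step} holds and $Y$ is $(a',\mu)$-large, then $D\cap f^{-1}(Y)$ is $(a,\lambda)$-large.

Otherwise, for each $T=k$ take a counterexample $a,a',Y$, and let $S_i(a,\lambda)=\bar A(t,\lambda^3t)$ be an annulus in which the estimate fails. Put
\[g_k(z)=f_D(tz)/a',\qquad X_k=\{z\in A:tz\in D,\ f(tz)\in Y\},\]
and let $K_l=S_l(1,\mu)$ for $l=1,2$. Since $t\ge a$, the hypotheses of Theorem~\ref{Content} hold, by \eqref{Circles}, \eqref{Step} and Lemma~\ref{Growth}. However, for $k>R$ and $l=1,2$, the set $K_l\setminus g_k(A\setminus X_k)$ contains $K_l\cap(Y/a')$, so it has content at least $\kappa(\mu)$. This contradiction proves the claim.

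Increase $T$ so that it works for all the tracts $D_n$, exceeds their boundary values, and is such that $J(f)$ meets every circle $|z|=r$ with $r\ge T$. Take $b_n$ and $\lambda_n$ from Lemma~\ref{Parameters}. By \eqref{Projection}, the compact set
\[Y_{n,n}=J(f)\cap(S_1(b_n,\lambda_n)\cup S_2(b_n,\lambda_n))\]
is $(b_n,\lambda_n)$-large. For $n<N$, define recursively
\[Y_{n,N}=\{z\in Y_{n,n}\cap D_n:f(z)\in Y_{n+1,N}\}.\]
These sets are compact, as in Lemma~\ref{Orbit}. By the claim and the complete invariance of $J(f)$, each $Y_{n,N}$ is $(b_n,\lambda_n)$-large.

The sets $Y_{0,N}$ decrease with $N$, so any open cover of their intersection covers one of them. Hence the intersection has positive $s$-dimensional content. Each of its points $\zeta$ lies in $J(f)$ and satisfies $f^n(\zeta)\in D_n$ and $b_n\le|f^n(\zeta)|\le\lambda_n^7b_n$ for all $n$. Since $s<1$ was arbitrary, the theorem follows.
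\end{proof}

\section{Examples}

Our first example completes the proof of Theorem~\ref{TwoSided}. In it, the omitted set does hide a hole of the tract, at infinitely many scales.

\begin{example}
Let $q>1$. There is an entire function with a tract $D$ such that $\gamma(D)=q$, and an admissible sequence $(a_n)$, for which no point $\zeta$ and constant $C<q^2$ satisfy
\begin{equation}\label{Fail}
a_n\le|f^n(\zeta)|\le Ca_n\quad\text{for all large } n.
\end{equation}

Let $\Pi(z)=\prod_{j\ge1}(1-z/q^j)$. Let $\mathcal X$ be the Fr\'echet space of entire functions which vanish at all the points $q^j$, $j\ge1$. For each $k$ with $\eta_k:=1+1/k<q$, let $\mathcal U_k$ consist of those $f\in\mathcal X$ for which there are $w=q^j\ge k$ and $\delta\in(0,1)$ such that
\begin{align}
|f(z)-w|&>\delta&&\text{for }|z|\le w/q^2,\label{Omit}\\
|f(z)|&>q^2w&&\text{for } z\in\bar A(\eta_kw/q,\,qw/\eta_k)\setminus B(w,\delta).\label{Big}
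\end{align}

The set $\mathcal U_k$ is open. To see that it is dense, let $h\in\mathcal X$. The function $g=w(1-e^{-h/w})$ lies in $\mathcal X$, omits $w$, and tends to $h$ as $w=q^j\to\infty$. Fix a large $w$, and take $\delta\in(0,1)$ with $|g-w|>2\delta$ for $|z|\le w/q^2$. Choose a Taylor polynomial $Q$ of $g/\Pi$ so that $\Pi Q$ is close to $g$ on this disc, and put
\[f(z)=\Pi(z)\bigl(Q(z)+(qz/w)^N\bigr).\]
For large $N$, this function is close to $g$ on the same disc and satisfies \eqref{Omit}. It also satisfies \eqref{Big}, because $\Pi\ne0$ and $|qz/w|\ge\eta_k>1$ on the compact set which appears there.

By Baire's theorem, some $f$ lies in every $\mathcal U_k$, with $w=w_k$ say. It is transcendental, since it has infinitely many zeros and is not identically zero. Let $D$ be any tract of $f$. Then $\gamma(D)\le q$, since $q^j\notin D$. Choose a nondecreasing sequence $(a_n)$, with $a_{n+1}\le q^4a_n$, which for infinitely many $k$ contains the three consecutive terms
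\[a_n=w_k/q^4,\qquad a_{n+1}=a_{n+2}=\eta_kw_k/q.\]
This sequence is admissible.

Suppose that \eqref{Fail} holds with $C<q^2$, and take such a triple with $n$ large and $C\eta_k^2\le q^2$. Then $|f^n(\zeta)|\le w_k/q^2$. By \eqref{Fail} and \eqref{Omit}, the point $f^{n+1}(\zeta)$ lies in the set in \eqref{Big}. Hence $|f^{n+2}(\zeta)|>q^2w_k>Ca_{n+2}$, a contradiction. Finally, Theorem~\ref{TwoSided}(a) now forces $\gamma(D)\ge q$, so $\gamma(D)=q$.
\end{example}

The second example revisits one from \cite{W}.

\begin{example}
The even function $f(z)=e^{z^2}\cos z$ has two tracts with boundary value $1$. Both are multiply connected, and Waterman \cite[Section 5]{W} showed that each contains arbitrarily slow orbits. His two-sided theorem does not apply to them. Both tracts satisfy \eqref{Circles}, and $\log M_D(r)\sim r^2$ for each of them. So a sequence $a_n\to\infty$ is admissible exactly when
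\[\limsup_{n\to\infty}\frac{\log a_{n+1}}{a_n^2}\le1.\]
For every such sequence and every itinerary through the two tracts, the points of $J(f)$ which follow the itinerary and satisfy $|f^n(\zeta)|/a_n\to1$ form a set of Hausdorff dimension at least $1$.
\end{example}

\end{document}
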